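# Bounding sub-Gaussian suprema by entropy or majorizing measures: the optimal constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** The expected supremum of a process with sub-Gaussian increments is at most a constant times Dudley's entropy integral, and at most a constant times Fernique's majorizing measure integral. We determine both constants. For the entropy integral the optimal value is $e\sqrt2\approx3.844$, in place of the textbook values $4\sqrt2$ and $12$. For the majorizing measure integral, with the logarithm truncated below at one, it is $\kappa\sqrt2\approx5.079$, where $\kappa(\log\kappa-1)=1$. We also find, to first order, the largest expected supremum compatible with prescribed covering numbers: it is the length of a shortest path through the scales. Extensions cover external centers, Orlicz increments, and tail probabilities.

## 1 Introduction

Many results in probability, statistics, and learning theory require a bound on $\mathrm E\sup_{t\in T}X_t$ when all that is known is that $X_s-X_t$ is sub-Gaussian at scale $d(s,t)$. Two inequalities serve this purpose. One, going back to Dudley (1967), uses the covering numbers of $(T,d)$. The other, going back to Fernique (1975), uses the masses that a probability measure gives to balls. Their constants pass into every finite-sample guarantee derived from them. For a recent instance, Liu (2025, Theorem 1) states his rate-distortion bounds as multiples of the constant in Dudley's inequality.

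Three questions arise.

1. What is the smallest constant in the entropy bound?
2. Given the covering numbers, how large can the expected supremum be?
3. What is the smallest constant in the majorizing measure bound?

For question 1, Boucheron et al. (2013, Chapter 13) give $12$, and the argument in Giné and Nickl (2016, §2.3) gives $4\sqrt2$, the smallest value we know in print. For the oscillation of a process with Orlicz increments, Ledoux and Talagrand (1991, Theorem 11.1) give $8$ with entropy, and Bednorz (2006) gives $32$ with majorizing measures. Talagrand (1987) showed that majorizing measures give the right order for Gaussian processes. Alon et al. (2026) sharpen a different coefficient, that of the truncation term in the entropy bound. We know of no earlier matching bounds for any of the three questions.

We make four contributions. First, the answer to question 1 is $e\sqrt2$, even for finite subsets of Euclidean space. Second, the answer to question 2 is given to first order by classical chaining along the best sequence of radii. Thus no other argument using only these data can improve its leading term. Third, the answer to question 3 is the strictly larger number $\kappa\sqrt2$, with the logarithm truncated below at one. Without truncation, this is still the optimal coefficient if a multiple of the diameter may be added. Fourth, the Orlicz constant $8$ can be replaced by $2e$, which is optimal for all rapidly growing Young functions.

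Several ingredients come from earlier work. Randomly shifted geometric sequences appear in linear search (Beck and Newman, 1970). The constant $e$ arises from them in online bidding (Chrobak et al., 2008). The constant $\kappa$, and a shortest path through scales, appear in the minimum latency problem (Goemans and Kleinberg, 1998). Chaining along a Markov chain of random indices is developed by Zhou et al. (2022), following Asadi et al. (2018), and Chu and Raginsky (2023) derive a majorizing measure bound by related means. Talagrand (1990) proves lower bounds, up to constants, for processes with controlled increments on ultrametric spaces. The main new ingredients here are two extremal processes that lose no constant factor, and a resampling step that gives the sharp majorizing measure bound.

Section 2 gives the setup and Section 3 reviews chaining. Sections 4 and 5 contain the main results. Sections 6 and 7 contain extensions and an example. Longer proofs are in the appendix.

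Logarithms are natural, $B(t,\varepsilon)$ is the closed ball, and $x_+=\max\{x,0\}$.

## 2 Setup

**Definition 1.** A random variable $Y$ is *$\sigma$-sub-Gaussian* if $\mathrm Ee^{\lambda Y}\le e^{\lambda^2\sigma^2/2}$ for all $\lambda\in\mathbb R$.

We use three standard facts, none of which requires independence.

- If $Y$ is $1$-sub-Gaussian, then $\mathrm P(Y>y)\le e^{-y^2/2}$ for $y>0$.
- The maximum of $N$ variables that are $\sigma$-sub-Gaussian has mean at most $\sigma\sqrt{2\log N}$.
- The sum of a $\sigma$-sub-Gaussian and a $\sigma'$-sub-Gaussian variable is $(\sigma+\sigma')$-sub-Gaussian, by Hölder's inequality.

**Assumption 1.** $(T,d)$ is a totally bounded metric space with diameter $\Delta>0$.

**Assumption 2.** $\mathrm EX_t=0$, and $X_s-X_t$ is $d(s,t)$-sub-Gaussian, for all $s,t\in T$.

To avoid measurability issues, let
$$S(X)=\sup\Big\{\mathrm E\max_{t\in F}X_t:\ F\subseteq T\text{ finite and nonempty}\Big\}.$$

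**Definition 2.** Let $N(\varepsilon)$ be the least number of closed balls of radius $\varepsilon$, centered in $T$, that cover $T$. Put
$$H(\varepsilon)=\sqrt{2\log N(\varepsilon)},\qquad D(T)=\int_0^\infty\sqrt{\log N(\varepsilon)}\,d\varepsilon .$$

**Definition 3.** For a Borel probability measure $\mu$ on $T$, put
$$M(T,\mu)=\sup_{t\in T}\int_0^\Delta\sqrt{\max\Big\{1,\ \log\frac1{\mu(B(t,\varepsilon))}\Big\}}\;d\varepsilon .$$
Let $M_0(T,\mu)$ be the same expression with the plain logarithm. Then $M_0\le M\le M_0+\Delta$.

The three questions become the following tasks, over all spaces and processes satisfying Assumptions 1 and 2.

**Task 1.** Find the least $C$ such that $S(X)\le C\,D(T)$.

**Task 2.** Find the largest $S(X)$ under given upper bounds on $N(\cdot)$.

**Task 3.** Find the least $C$ such that $S(X)\le C\,M(T,\mu)$ for every $\mu$.

Let $\kappa=3.5911\ldots$ be the solution of $\kappa(\log\kappa-1)=1$. Then $(1+\kappa)/\log\kappa=\kappa$. The tangent lines to the logarithm at $e$ and at $\kappa$ give
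$$e\log x\le x,\qquad \kappa\log x\le x+1\qquad(x>0).\tag{1}$$

## 3 Chaining along fixed radii

The following form of chaining is classical. We include its proof because later sections modify it.

**Proposition 1.** Let Assumptions 1 and 2 hold. Let $\varepsilon_0>\cdots>\varepsilon_k\ge0$, with $N(\varepsilon_0)=1$ and $N(\varepsilon_k)<\infty$. For every finite $F\subseteq T$,
$$\mathrm E\max_{t\in F}X_t\le\sum_{j=1}^k\varepsilon_{j-1}H(\varepsilon_j)+\varepsilon_k\sqrt{2\log|F|}.$$

*Proof.* Let $T_j$ be the set of centers of a minimal cover at radius $\varepsilon_j$, and let $p_j:T\to T_j$ be a nearest-point map. Starting at $t$, apply $p_k,p_{k-1},\dots,p_0$ in turn. This ends at the single point $t_0$ of $T_0$, so
$$\max_{t\in F}X_t-X_{t_0}\le\max_{t\in F}\big(X_t-X_{p_k(t)}\big)+\sum_{j=1}^k\max_{x\in T_j}\big(X_x-X_{p_{j-1}(x)}\big).$$
The $j$th maximum in the sum is over $N(\varepsilon_j)$ variables that are $\varepsilon_{j-1}$-sub-Gaussian. The first maximum on the right is over $|F|$ variables that are $\varepsilon_k$-sub-Gaussian. Take expectations. ∎

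Usually one takes radii with a fixed ratio $\rho$ and compares the sum with an integral by monotonicity. This gives the factor $\rho^2/(\rho-1)\ge4$, and hence the constant $4\sqrt2$. The comparison is tight only when the jumps of $H$ are aligned with the grid. No function can be aligned with every shift of the grid, which suggests averaging over shifts.

## 4 Entropy bound

### 4.1 Basic method and upper bound

**Method 1.** Draw $U$ uniformly from $[0,1]$, and chain along the radii $\varepsilon_j=e^{U-j}$, $j\in\mathbb Z$.

On average this treats all scales alike. Indeed, for $\rho>1$ and measurable $f\ge0$, a change of variables gives
$$\int_0^1\sum_{j\in\mathbb Z}\rho^{u-j}f(\rho^{u-j})\,du=\frac1{\log\rho}\int_0^\infty f(x)\,dx.\tag{2}$$

**Theorem 2.** Under Assumptions 1 and 2, $S(X)\le e\sqrt2\,D(T)$.

*Proof.* Fix $U$. Apply Proposition 1, starting at a grid radius that is at least $\Delta$, and let the last radius tend to zero. This gives
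$$S(X)\le e\sum_{j\in\mathbb Z}\varepsilon_jH(\varepsilon_j).$$
Average over $U$ using (2) with $\rho=e$. ∎

### 4.2 Least favorable process

For Task 2, fix radii $r_0>\cdots>r_{m-1}>r_m=0$ and heights $0<h_1<\cdots<h_m$. For $b>0$, let $S_b$ be the supremum of $S(X)$ over all spaces and processes satisfying Assumptions 1 and 2 and
$$N(r_0)=1,\qquad H(r_j)\le b\,h_j\quad(1\le j\le m).\tag{3}$$

Give a step from $i$ to $l>i$ the cost $r_ih_l$. Let $G(l)$ be the least cost of a path from $0$ to $l$, with $G(0)=0$, and put
$$\Gamma=G(m)=\min_{0=j_0<\cdots<j_k=m}\ \sum_{a=1}^kr_{j_{a-1}}h_{j_a}.$$
Proposition 1 gives $S_b\le b\Gamma$. The next construction nearly attains this bound.

**Construction 1.** Let $N_0=1$, and let $N_j$ be the largest power of two not exceeding $\exp(b^2h_j^2/2)$. Take the rooted tree of depth $m$ in which each node at depth $j-1$ has $N_j/N_{j-1}$ children. Write $s\wedge t$ for the depth of the last common ancestor of nodes $s$ and $t$.

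Let $T$ be the set of leaves, with the ultrametric $d(s,t)=r_{s\wedge t}$. Draw a uniform leaf $W$. For $0\le c<1$, put
$$X_t=cb\,\big\{G(t\wedge W)-\mathrm E\,G(t\wedge W)\big\}.$$

The process has a single peak, at $W$. An increment is large only if $W$ is very close to one of its two endpoints. That event is just rare enough for Assumption 2 to hold.

**Theorem 3.** If $b^2h_1^2\ge2\log(8m)$, then
$$\Big(1-2e^{-b^2h_1^2/2}\Big)\sqrt{1-\frac{2\log(8m)}{b^2h_1^2}}\ \le\ \frac{S_b}{b\Gamma}\ \le\ 1 .$$
The lower bound is achieved by Construction 1. In particular, $S_b/b\to\Gamma$ as $b\to\infty$.

To complete Task 1, we use a profile on which all interior scales contribute equally. For $q>1$ and $m\ge2$, let
$$r_0=2,\qquad r_j=q^{-j}\ \ (1\le j<m),\qquad r_m=0,\qquad h_j=q^j.\tag{4}$$
The area under this profile is
$$I=\sum_{j=1}^m(r_{j-1}-r_j)h_j=m(q-1)+q+1,$$
so
$$\lim_{q\downarrow1}\lim_{m\to\infty}\frac{m\log q}{I}=\lim_{q\downarrow1}\lim_{m\to\infty}\frac{m\log q}{I+1}=1.\tag{5}$$

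**Theorem 4.** The constant $e\sqrt2$ in Theorem 2 is optimal. It remains optimal if $T$ must be a finite subset of a Euclidean space, or if covering numbers are replaced by packing numbers.

*Proof.* Under (4), every step costs $r_ih_l\ge q^{l-i}\ge e(l-i)\log q$, by (1). Hence $\Gamma\ge em\log q$. The space in Construction 1 satisfies (3), so $\sqrt2\,D(T)\le bI$. By Theorem 3, any valid constant is at least $e\sqrt2\,m\log q/I$. Now use (5).

For the Euclidean statement, assign orthonormal vectors to the nodes of the tree. Map each leaf to the weighted sum of the vectors on its path from the root, with weight $\{(r_{j-1}^2-r_j^2)/2\}^{1/2}$ at depth $j\ge1$. This map is an isometry.

Finally, the largest size of a set with all distances greater than $\varepsilon$ is at least $N(\varepsilon)$ in every space, and equals $N(\varepsilon)$ in an ultrametric space. ∎

## 5 Majorizing measure bound

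### 5.1 Main method and upper bound

A majorizing measure assigns different amounts of mass near different points. We therefore fix levels of mass and let the radii vary. For $a>0$, put
$$\delta_t(a)=\min\big\{\varepsilon\ge0:\ \mu(B(t,\varepsilon))\ge e^{-a^2}\big\}.$$
The minimum exists because the mass of a closed ball is right-continuous in its radius.

Choosing all centers near the same point would force us to count pairs of consecutive centers. We avoid this cost by redrawing the point after each step, while preserving its distribution.

**Method 2.** Fix a finite $F\subseteq T$ and an integer $n$. Let $Z$ maximize $X$ over $F$, with ties broken in a fixed order, and let $\nu$ be the law of $Z$. All draws below are independent of $X$.

1. Draw $U$ uniformly from $[0,1]$, and set $a_j=\kappa^{j+U}$ for $j\ge0$.
2. Independently draw $\xi_1,\xi_2,\ldots$ iid from $\mu$. For $t\in F$, let $K_j(t)$ be the first $k$ with $\xi_k\in B(t,\delta_t(a_j))$, and set $\pi_j(t)=\xi_{K_j(t)}$.
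3. For $1\le j\le n$ and each $k$ with $\nu(K_j=k)>0$, independently draw $\sigma_j(k)$ from $\nu(\,\cdot\mid K_j=k)$.
4. Set $t_n=Z$ and $t_{j-1}=\sigma_j(K_j(t_j))$. Chain from $Z$ through $x_n,\dots,x_0$, where $x_j=\pi_j(t_j)$, to a fixed point $x_{-1}\in T$.

**Theorem 5.** Under Assumptions 1 and 2, for every Borel probability measure $\mu$ on $T$,
$$S(X)\le\kappa\sqrt2\;M(T,\mu)\le\kappa\sqrt2\,\big\{M_0(T,\mu)+\Delta\big\}.$$

A link in Method 2 can be as long as the sum of two radii, whereas a link in Method 1 is at most one radius long. This changes $\min_{\rho>1}\rho/\log\rho=e$ into $\min_{\rho>1}(1+\rho)/\log\rho=\kappa$.

### 5.2 Least favorable process

The increase from $e$ to $\kappa$ cannot be avoided. To show this, we add the internal nodes of the tree to the index set and force every path between them through a leaf.

**Construction 2.** Use the tree of Construction 1 with the profile (4). Let $T$ be the set of all its nodes. Join each leaf to its ancestor at depth $i$ by an edge of length $r_i$, for every $0\le i<m$, and use no other edges. Let $d$ be the shortest-path metric.

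Let $\mu$ give mass $1/\{(m+1)N_j\}$ to each node at depth $j$. Draw a uniform leaf $W$. For $0<c<1$, put
$$V_v=\kappa\,(v\wedge W)\log q+\mathbf 1\{v\text{ is an ancestor of }W\text{ at a depth in }\{1,\dots,m-1\}\},$$
$$X_v=cb\,(V_v-\mathrm EV_v).$$

The indicator allows us to use the second inequality in (1) in place of the first.

**Theorem 6.** For every $0\le C<\kappa\sqrt2$ and every $K\ge0$, some choice of $q,m,c,b$ in Construction 2 satisfies Assumptions 1 and 2 and has
$$S(X)>C\,M(T,\mu)+K\Delta .$$

Theorems 5 and 6 complete Task 3. Since $M_0\le M$, they also show that $\kappa\sqrt2$ is the least $C$ for which $S(X)\le CM_0+K\Delta$ holds with some universal $K$.

## 6 Extensions

### 6.1 External centers

Often the process is defined on a larger space $T'\supseteq T$, and the centers of a cover may lie anywhere in $T'$. Let $N'(\varepsilon)$ be the resulting covering number of $T$.

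**Theorem 7.** Let Assumption 1 hold for $T$ and Assumption 2 hold on $T'$. With the supremum still taken over $T$,
$$S(X)\le\kappa\sqrt2\int_0^\infty\sqrt{\log N'(\varepsilon)}\,d\varepsilon .$$
The constant is optimal.

### 6.2 Orlicz increments

Let $\psi:[0,\infty)\to[0,\infty)$ be convex and strictly increasing, with $\psi(0)=0$.

**Theorem 8.** Let Assumption 1 hold. Let $X$ be centered, with $\mathrm E\,\psi(|X_s-X_t|/d(s,t))\le1$ for all $s\ne t$. Put $J=\int_0^\Delta\psi^{-1}(N(\varepsilon))\,d\varepsilon$. Then, for every finite $F\subseteq T$,
$$\mathrm E\max_{t\in F}X_t\le eJ,\qquad \mathrm E\max_{s,t\in F}|X_s-X_t|\le2eJ.$$
Both constants are optimal for each $\psi$ such that $\psi(cx)/\psi(x)\to0$ as $x\to\infty$, for every $c\in(0,1)$.

The last condition holds for $\psi(x)=\exp(x^\alpha)-1$ with any $\alpha\ge1$.

### 6.3 Tail probabilities

**Theorem 9.** Under Assumptions 1 and 2, for every finite $F\subseteq T$, $t_0\in T$, and $u>0$,
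$$\mathrm P\Big(\max_{t\in F}X_t-X_{t_0}>e\sqrt2\int_0^\Delta\sqrt{u+\log N(\varepsilon)}\,d\varepsilon\Big)\le e^{-u}.$$
For each fixed $u$, the constant $e\sqrt2$ is optimal.

## 7 Example: polynomial entropy

Smoothness classes typically have polynomial entropy. For $0<\beta<1$, consider the spaces with $N(1)=1$ and $H(\varepsilon)\le b\varepsilon^{-\beta}$ on $(0,1)$. We claim that the supremum of $S(X)/b$ over these spaces converges, as $b\to\infty$, to
$$\Gamma_\beta=\min_{\rho>1}\frac{\rho^\beta}{1-\rho^{\beta-1}}=\frac{\beta^{-\beta/(1-\beta)}}{1-\beta}.$$

Proposition 1 with radii $\rho^{-j}$ gives $S(X)\le b\Gamma_\beta$ for every $b$. For the converse, use Theorem 3 with $r_j=q^{-j}$ for $0\le j<m$ and $h_j=q^{(j-1)\beta}$. Condition (3) then implies the required entropy bound. Taking $\rho=q^{l-i}$ in the definition of $\Gamma_\beta$ gives
$$r_ih_l\ge q^{-\beta}\,\Gamma_\beta\,\big(q^{-i(1-\beta)}-q^{-l(1-\beta)}\big).$$
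Summing along a path, $\Gamma\ge q^{-\beta}\Gamma_\beta(1-q^{-m(1-\beta)})$. Letting $m\to\infty$ and then $q\downarrow1$ proves the claim.

Table 1 shows the optimal multiple of $\int_0^1b\varepsilon^{-\beta}d\varepsilon=b/(1-\beta)$. It approaches the universal factor $e$ as the integral approaches divergence.

**Table 1.** Optimal factor for polynomial entropy.

| $\beta$ | $\to0$ | $1/4$ | $1/2$ | $3/4$ | $\to1$ |
|---|---|---|---|---|---|
| $\beta^{-\beta/(1-\beta)}$ | $1$ | $4^{1/3}$ | $2$ | $64/27$ | $e$ |

## 8 Conclusion

Under sub-Gaussian increments, the optimal constants are $e\sqrt2$ for the entropy integral and $\kappa\sqrt2$ for the majorizing measure integral. For prescribed covering numbers, chaining along the best radii is optimal to first order.

Two limits of these results should be noted. The upper bounds apply to Gaussian and Rademacher processes, but our extremal processes are neither, so we claim no optimality within those subclasses. Also, we have not determined whether $S(X)\le\kappa\sqrt2\,M_0$ holds with no diameter term.

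## References

Alon, N., Hanneke, S., Moran, S., Waknine, T., 2026. Uniform convergence at optimal rate and scale. arXiv:2610.24336.

Asadi, A. R., Abbe, E., Verdú, S., 2018. Chaining mutual information and tightening generalization bounds. arXiv:1806.03803.

Beck, A., Newman, D. J., 1970. Yet more on the linear search problem. Israel Journal of Mathematics 8, 419–429.

Bednorz, W., 2006. A theorem on majorizing measures. Annals of Probability 34, 1771–1781.

Boucheron, S., Lugosi, G., Massart, P., 2013. Concentration Inequalities. Oxford University Press.

Chrobak, M., Kenyon, C., Noga, J., Young, N. E., 2008. Incremental medians via online bidding. Algorithmica 50, 455–478.

Chu, Y., Raginsky, M., 2023. A unified framework for information-theoretic generalization bounds. arXiv:2305.11042.

Dudley, R. M., 1967. The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. Journal of Functional Analysis 1, 290–330.

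Fernique, X., 1975. Régularité des trajectoires des fonctions aléatoires gaussiennes. Lecture Notes in Mathematics 480, Springer, 1–96.

Giné, E., Nickl, R., 2016. Mathematical Foundations of Infinite-Dimensional Statistical Models. Cambridge University Press.

Goemans, M., Kleinberg, J., 1998. An improved approximation ratio for the minimum latency problem. Mathematical Programming 82, 111–124.

Ledoux, M., Talagrand, M., 1991. Probability in Banach Spaces. Springer.

Liu, J., 2025. Simple and sharp generalization bounds via lifting. arXiv:2508.18682.

Talagrand, M., 1987. Regularity of Gaussian processes. Acta Mathematica 159, 99–149.

Talagrand, M., 1990. Sample boundedness of stochastic processes under increment conditions. Annals of Probability 18, 1–49.

Zhou, R., Tian, C., Liu, T., 2022. Stochastic chaining and strengthened information-theoretic generalization bounds. arXiv:2201.12192.

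## Appendix A Mathematical proofs

### A.1 A criterion for sub-Gaussianity

**Lemma 10.** If $\mathrm EY=0$ and $\mathrm Ee^{Y^2/2}\le3/2$, then $Y$ is $1$-sub-Gaussian.

*Proof.* Put $u=\lambda^2/2$ and $v=y^2/2$. For $k\ge2$, pair the terms of the binomial expansion and apply the arithmetic–geometric mean inequality:
$$(u+v)^k-u^k-v^k\ge(2^k-2)(uv)^{k/2}\ge\tfrac12|\lambda y|^k .$$
Dividing by $k!$ and summing over $k\ge2$ gives
$$e^{\lambda y}-1-\lambda y\le2\big(e^{\lambda^2/2}-1\big)\big(e^{y^2/2}-1\big).$$
Set $y=Y$ and take expectations. ∎

### A.2 Proof of Theorem 3

The upper bound is Proposition 1 along a cheapest path. Its last term vanishes because $r_m=0$.

For the lower bound, use Construction 1 with
$$c^2=1-\frac{2\log(8m)}{b^2h_1^2}.$$
A ball of radius $r_j$ is exactly the set of leaves below one node at depth $j$. Hence $N(r_j)=N_j$, and (3) holds.

Let $i<l$. Appending one step to a cheapest path gives $G(l)\le G(i)+r_ih_l$. Conversely, if $i\ge1$, any path to $l$ can be cut at its first step that reaches or passes $i$. Redirecting that step to $i$ does not increase its cost, because the heights increase. Since also $G(l)\ge0=G(0)$,
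$$0\le G(l)-G(i)\le r_ih_l\qquad(i<l).\tag{6}$$

Take distinct leaves $s,t$ with $s\wedge t=i$, and put
$$Y=(X_s-X_t)/r_i,\qquad L=\max\{s\wedge W,\ t\wedge W\}.$$
The centering constant is the same at every leaf, so it cancels in $Y$. If $L\le i$, then $s\wedge W=t\wedge W$ and $Y=0$. If $L>i$, then the smaller of the two depths equals $i$, and (6) gives $|Y|\le cb\,h_L$.

For $j\ge1$ we have $\mathrm P(L=j)\le2/N_j\le4e^{-b^2h_j^2/2}$. Therefore
$$\mathrm Ee^{Y^2/2}-1\le\sum_{j=1}^m4e^{-(1-c^2)b^2h_j^2/2}\le\frac{4m}{8m}=\frac12 .$$
Lemma 10 now gives Assumption 2.

Finally, for a fixed leaf $t$ we have $\mathrm E\,G(t\wedge W)\le\Gamma\,\mathrm P(t\wedge W\ge1)=\Gamma/N_1$. Hence
$$\max_tX_t\ge X_W\ge cb\,\Gamma\,(1-1/N_1)\ge cb\,\Gamma\,\big(1-2e^{-b^2h_1^2/2}\big).\qquad∎$$

### A.3 Proof of Theorem 5

Assume $M(T,\mu)<\infty$, and write $g_t(\varepsilon)=\sqrt{\log\{1/\mu(B(t,\varepsilon))\}}$. We have $\delta_t(a)>\varepsilon$ if and only if $g_t(\varepsilon)>a$. By Fubini's theorem,
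$$\Delta+\int_1^\infty\delta_t(a)\,da=\int_0^\Delta\max\{1,g_t(\varepsilon)\}\,d\varepsilon\le M(T,\mu).$$
Since $\delta_t$ is nonincreasing, $\delta_t(a)\to0$ as $a\to\infty$. With $R(a)=\sum_{t\in F}\nu(t)\delta_t(a)$, we also obtain
$$\Delta+\int_1^\infty R(a)\,da\le M(T,\mu).\tag{7}$$

Run Method 2. For now, fix $U$ and a realization of $(\xi_k)$ for which every $K_j(t)$ is finite, as holds almost surely. The remaining randomness is in $X$ and the tables $\sigma_j$.

*Lengths of the links.* The point $t_j$ depends only on $X$ and $\sigma_{j+1},\dots,\sigma_n$, so it is independent of $\sigma_j$. If $t_j$ has law $\nu$, then so does $t_{j-1}=\sigma_j(K_j(t_j))$. By induction, every $t_j$ has law $\nu$.

Moreover, $K_j(t_{j-1})=K_j(t_j)$. Thus $x_j=\pi_j(t_{j-1})$, while $x_{j-1}=\pi_{j-1}(t_{j-1})$. Put $\ell_j=d(x_j,x_{j-1})$. The triangle inequality through $t_{j-1}$ gives the first of the bounds
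$$\mathrm E\ell_j\le R(a_j)+R(a_{j-1})\quad(1\le j\le n),\qquad \ell_j\le\Delta\quad(0\le j\le n).\tag{8}$$

*Increments along the links.* For $k$ with $\nu(K_j=k)>0$, let $y_{j,k}=\pi_{j-1}(\sigma_j(k))$ if $j\ge1$, and let $y_{0,k}=x_{-1}$. Define
$$Y_{j,k}=\frac{X_{\xi_k}-X_{y_{j,k}}}{d(\xi_k,y_{j,k})}.$$
Set $Y_{j,k}=0$ if the denominator vanishes or if $\nu(K_j=k)=0$. The tables are independent of $X$, so $\mathrm P(Y_{j,k}>y)\le e^{-y^2/2}$ for $y>0$.

Put $Y_j=Y_{j,K_j(t_j)}$, so that $X_{x_j}-X_{x_{j-1}}=\ell_jY_j$. Let $A_j=\sum_t\nu(t)K_j(t)$, which is the mean of $K_j(t_j)$. Markov's inequality and a union bound give, for all $z,y>0$,
$$\mathrm P(Y_j>y)\le\mathrm P\big(K_j(t_j)>z\big)+\sum_{k\le z}\mathrm P(Y_{j,k}>y)\le\frac{A_j}{z}+ze^{-y^2/2}.$$
Optimizing over $z$ gives $\mathrm P(Y_j>y)\le2\sqrt{A_j}\,e^{-y^2/4}$. Since $(\sqrt2a+w)^2/4\ge a^2/2+aw/\sqrt2$, integration over $w>0$ yields
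$$\mathrm E\big(Y_j-\sqrt2a_j\big)_+\le\frac{2\sqrt2}{a_j}\sqrt{A_je^{-a_j^2}}.\tag{9}$$

*Summing the links.* Pointwise,
$$\ell_jY_j\le\sqrt2a_j\ell_j+\Delta\big(Y_j-\sqrt2a_j\big)_+ .$$
The initial link satisfies
$$\mathrm E(X_Z-X_{x_n})\le\mathrm E\max_{t\in F}\big(X_t-X_{\pi_n(t)}\big)\le\eta_n,\qquad \eta_n=\max_{t\in F}\delta_t(a_n)\sqrt{2\log|F|}.$$
Together with (8), (9), and $\mathrm EX_{x_{-1}}=0$, this gives
$$\mathrm EX_Z\le\eta_n+\sqrt2\Big[a_0\Delta+\sum_{j=1}^na_j\{R(a_j)+R(a_{j-1})\}+2\Delta\sum_{j=0}^n\frac{\sqrt{A_je^{-a_j^2}}}{a_j}\Big].$$

*Averaging.* In this inequality only the $A_j$ depend on $(\xi_k)$. Each $K_j(t)$ is geometric with mean at most $e^{a_j^2}$. By Jensen's inequality, each square root in the last sum has mean at most one.

Average over $(\xi_k)$, let $n\to\infty$, and use $a_j=\kappa a_{j-1}$. Since $\eta_n\to0$,
$$\mathrm EX_Z\le\sqrt2\Big[\Delta\Big(a_0+2\sum_{j\ge0}\frac1{a_j}\Big)+(1+\kappa)\sum_{j\ge0}a_jR(a_j)\Big].$$
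The averages over $U$ are
$$\mathrm E\,a_0=\frac{\kappa-1}{\log\kappa},\qquad \mathrm E\sum_{j\ge0}\frac1{a_j}=\frac1{\log\kappa},\qquad \mathrm E\sum_{j\ge0}a_jR(a_j)=\frac1{\log\kappa}\int_1^\infty R(a)\,da .$$
Therefore, by (7),
$$\mathrm E\max_{t\in F}X_t\le\sqrt2\,\frac{1+\kappa}{\log\kappa}\Big(\Delta+\int_1^\infty R(a)\,da\Big)\le\kappa\sqrt2\,M(T,\mu).\qquad∎$$

### A.4 Proof of Theorem 6

Fix $q$, $m$, and $c$ in Construction 2, and let $b\to\infty$.

*Increments.* Consider the edge from a leaf $t$ to its ancestor $v$ at depth $i$, and put $L=t\wedge W$. There are three cases.

- If $i\ge1$ and $L<i$, then $V_t-V_v=0$.
- If $i\ge1$ and $L\ge i$, then $V_t-V_v=\kappa\log(q^{L-i})-1$. By (1), this lies in $[-1,q^{L-i}]$.
- If $i=0$, then $V_t-V_v=\kappa\log(q^L)$. By (1), this lies in $[0,2q^L]$.

Thus $Y=cb(V_t-V_v)/r_i$ vanishes when $L=0$, and otherwise satisfies $|Y|\le cb\,h_L$. Since $\mathrm P(L=j)\le1/N_j$,
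$$\mathrm Ee^{Y^2/2}-1\le2\sum_{j=1}^me^{-(1-c^2)b^2h_j^2/2}\to0.$$
Also $|Y|\le bh_m$ and $|\mathrm EY|\le bh_m/N_1$, so
$$\big|(Y-\mathrm EY)^2-Y^2\big|\le3b^2h_m^2/N_1\to0 .$$
These bounds are uniform over edges. For large $b$, Lemma 10 therefore shows that $X_t-X_v=r_i(Y-\mathrm EY)$ is $r_i$-sub-Gaussian on every edge. Adding increments along shortest paths gives Assumption 2.

*The supremum.* For every fixed leaf $t$, $\mathrm EV_t\le\kappa m(\log q)/N_1$. Hence
$$\max_{t\text{ a leaf}}X_t\ge X_W\ge cb\,\kappa m(\log q)(1-1/N_1).\tag{10}$$

*The integral.* Every node is within distance $3$ of the root, so $\Delta\le6$. Put $w=\sqrt{2\log(m+1)}$, and define $g_v$ as in A.3.

For a leaf $t$ and $\varepsilon\ge r_j$, the ball $B(t,\varepsilon)$ contains the node at depth $j$ on the path from the root to $t$. Thus $\sqrt2\,g_t(\varepsilon)\le bh_j+w$ for $\varepsilon\ge r_j$ when $j\ge1$, and $\sqrt2\,g_t(\varepsilon)\le w$ for $\varepsilon\ge r_0$. It follows that
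$$\sqrt2\int_0^\Delta g_t(\varepsilon)\,d\varepsilon\le bI+6w.$$

For a node $v$ at depth $i<m$, choose a leaf $t$ below it. Then $B(v,r_i+\varepsilon)\supseteq B(t,\varepsilon)$, and every ball about $v$ contains $v$. Hence $\sqrt2\int g_v$ exceeds $\sqrt2\int g_t$ by at most
$$r_i\sqrt{2\log\{(m+1)N_i\}}\le b+2w.$$
Here we used $r_ih_i=1$ for $i\ge1$, and $N_0=1$. Consequently,
$$\sqrt2\,M(T,\mu)\le b(I+1)+8w+6\sqrt2 .$$

Together with (10), this gives
$$\liminf_{b\to\infty}\frac{S(X)-K\Delta}{M(T,\mu)}\ge c\,\kappa\sqrt2\;\frac{m\log q}{I+1}.$$
By (5), the right side exceeds $C$ for suitable $c$, $q$, and $m$. ∎

### A.5 Proof of Theorem 7

Follow the proof of Proposition 1, using minimal covers of $T$ with centers in $T'$. Each center $x$ at radius $\varepsilon_j$ is within $\varepsilon_j$ of some point $t(x)\in T$. Link $x$ to a center of the cover at radius $\varepsilon_{j-1}$ whose ball contains $t(x)$.

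There are $N'(\varepsilon_j)$ such links, each of length at most $\varepsilon_j+\varepsilon_{j-1}$. With $\varepsilon_j=\kappa^{U-j}$, we obtain
$$S(X)\le(1+\kappa)\sum_{j\in\mathbb Z}\varepsilon_j\sqrt{2\log N'(\varepsilon_j)}.$$
Averaging by (2) gives the bound.

For optimality, let $T'$ be the space in Construction 2 and let $T$ be its set of leaves. Then $N'(\varepsilon)\le N_j$ for $\varepsilon\ge r_j$, so $\int_0^\infty\sqrt{2\log N'(\varepsilon)}\,d\varepsilon\le bI$. Apply (10) and (5). ∎

### A.6 Proof of Theorem 8

If $\mathrm E\psi(|Y_k|)\le1$ for $k\le N$, Jensen's inequality gives $\mathrm E\max_k|Y_k|\le\psi^{-1}(N)$. Run Method 1, starting at the smallest grid radius that is at least $\Delta$, with any $t_0\in T$ as its center. Taking absolute values in the proof of Proposition 1 gives
$$\mathrm E\max_{t\in F}|X_t-X_{t_0}|\le e\sum_{j:\,\varepsilon_j<\Delta}\varepsilon_j\,\psi^{-1}(N(\varepsilon_j)).$$
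By (2), the right side has mean $eJ$. Both upper bounds follow.

For optimality, use the ultrametric space of Construction 1 with the profile (4), except that $N_j$ is now the largest power of two not exceeding $\psi(bh_j)$. For large $b$ we have $N_1\ge2$, $\Delta=2$, and $J\le bI$.

Draw $(W,W')$ uniformly among pairs of leaves with $W\wedge W'=0$. Each of $W$ and $W'$ is then a uniform leaf. For $0<c<1$, define the centered process
$$X_t=cb\,e\log q\;\big\{(t\wedge W)-(t\wedge W')\big\}.$$

Take distinct leaves with $s\wedge t=i$, and let $L$ be the largest of $s\wedge W$, $t\wedge W$, $s\wedge W'$, and $t\wedge W'$. If $L\le i$, the increment vanishes. If $L>i$, there are two cases.

- If $i\ge1$, only one of $W,W'$ lies below the last common ancestor of $s$ and $t$. By (1), $|X_s-X_t|\le cb\,e(L-i)\log q\le cb\,q^{L-i}$.
- If $i=0$, then by (1), $|X_s-X_t|\le2cb\,eL\log q\le2cb\,q^L$.

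In both cases $|X_s-X_t|/d(s,t)\le cb\,h_L$. Since $\mathrm P(L=j)\le4/N_j\le8/\psi(bh_j)$,
$$\mathrm E\,\psi\Big(\frac{|X_s-X_t|}{d(s,t)}\Big)\le8\sum_{j=1}^m\frac{\psi(cb\,h_j)}{\psi(b\,h_j)}\to0\qquad(b\to\infty).$$
The increment condition therefore holds for large $b$. Finally, $X_W=-X_{W'}=cb\,em\log q$. Optimality of both constants follows from (5) on letting $c\uparrow1$. ∎

### A.7 Proof of Theorem 9

Let $A$ be an event with $\mathrm P(A)\ge e^{-u}$. If $Y_1,\dots,Y_N$ are $\sigma$-sub-Gaussian, then $\mathrm E[e^{\lambda Y_k}\mid A]\le e^{u+\lambda^2\sigma^2/2}$. Jensen's inequality and optimization over $\lambda>0$ give
$$\mathrm E\big[\max_kY_k\mid A\big]\le\sigma\sqrt{2(u+\log N)}.$$
Use this bound in the proof of Proposition 1, along the grid of Method 1 rooted at $t_0$ as in A.6. Averaging over $U$ gives
$$\mathrm E\big[\max_{t\in F}X_t-X_{t_0}\mid A\big]\le Q,\qquad Q=e\sqrt2\int_0^\Delta\sqrt{u+\log N(\varepsilon)}\,d\varepsilon .$$
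If the event $\{\max_{t\in F}X_t-X_{t_0}>Q\}$ had probability at least $e^{-u}$, we could take it as $A$ and reach a contradiction.

For optimality, use Construction 1 with the profile (4) and with $c$ as in A.2, so that $c\to1$ as $b\to\infty$. With probability at least $1-1/N_1$, which tends to one,
$$\max_tX_t-X_{t_0}=cb\,\Gamma\ge cb\,em\log q.$$
On the other hand,
$$\sqrt2\int_0^\Delta\sqrt{u+\log N(\varepsilon)}\,d\varepsilon\le bI+2\sqrt{2u}.$$
Let $b\to\infty$ and apply (5). ∎
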